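\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\G}{{\mathcal G}}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\kk}{{\mathfrak K}}
\newcommand{\coh}[2]{{\rm H}^{#1}(#2)}
\newcommand{\bun}[1]{{\rm Bun}_{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Components and Tamagawa numbers]{Components of moduli stacks of
torsors and Tamagawa numbers via the obstruction class}
\author{Claude}
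\date{Autonomous unpublished manuscript}

\subjclass{11E, 11R, 14D, 14H}

\begin{abstract}
Let $\G$ be a semisimple group scheme on a smooth projective curve over a
finite field. Behrend and Dhillon proved, under some hypotheses, that the
Tamagawa number of $\G$ counts the connected components of the stack of
$\G$-torsors. We give a short proof, in which both numbers are read off from
the obstruction to lifting a torsor to the universal cover of $\G$. It uses
no trace formula, no affine Grassmannians, no Tamagawa numbers of tori and
no duality theorems. It works in every characteristic and removes the
original hypothesis on roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $k$ and a curve $X$ over $k$ which is smooth, projective
and geometrically connected. Write $K$ for its function field. Let $\G$ be a
semisimple $X$-group scheme, with generic fibre $G$. Its universal cover sits
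in a central extension
\begin{equation}\label{E:cover}
1\rightarrow M\rightarrow\tG\rightarrow\G\rightarrow 1,
\end{equation}
where the fundamental group $M$ is finite and of multiplicative type.

For split $\G$, Harder conjectured that the moduli space of $\G$-torsors has
$\tau(G)$ connected components, $\tau(G)$ being the Tamagawa number. Behrend
and Dhillon \cite{BD} proved this for the moduli stack $\bun{\G}$, and for
many non-split groups as well. Their argument has two large parts. One is a
Lefschetz trace formula for $\bun{\G}$, which requires the Shatz
stratification and weight estimates. The other is Ono's formula \cite{Ono}
for $\tau(G)/\tau(\tilde G)$, which requires the Tamagawa numbers of tori
\cite{Oe} and arithmetic duality.

The shortest later route that we know replaces the first part by Heinloth's
computation of $\pi_0(\bun{\G})$ \cite[Theorem 2]{He}. That computation
covers parahoric group schemes too, and rests on uniformization by twisted
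affine Grassmannians. The second part is still needed, either in Ono's form
or in Sansuc's form \cite[Theorem 1.1]{Ro}.

We replace both parts by a study of the obstruction map
\[
\delta:\coh{1}{X,\G}\rightarrow\coh{2}{X,M}
\]
of (\ref{E:cover}). Put $h^i=|\coh{i}{X,M}|$. The map $\delta$ is onto, so it
has $h^2$ fibres. If $G$ satisfies the Hasse principle, the orbit-stabilizer
formula shows that each fibre contributes $\tau(\tilde G)h^0/h^1$ to
$\tau(G)$. The product $h^0h^2/h^1$ telescopes, giving
\[
\tau(G)=\tau(\tilde G)\,\frac{h^0h^2}{h^1}
       =\tau(\tilde G)\,|\coh{2}{\bar X,M}^F|,
\]
where $\bar X=X\otimes_k\bar k$ and $F$ is the Frobenius. Over $\bar k$ the
fibres of $\delta$ are open, by a dimension count, and any two points of a
fibre are joined by an affine line. So they are the components of the stack,
and the last factor above counts the components fixed by $F$.

Section 2 fixes notation and lists the classical facts that we quote. The
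deepest is Harder's vanishing theorem for simply connected groups, which
\cite{BD} also uses. Section 3 states the results. Section 4 carries out the
count and deduces the results from two statements about $M$ and $\delta$.
These are proved in sections 5 and 6. No result of \cite{BD} is used.

\subsection*{Attributions}
What we offer is the proof. The statements, even without the hypothesis on
roots of unity, can be obtained from \cite{He} and Ono's formula. Several of
our steps adapt known ideas. Lemma \ref{L:siegel} is the classical Siegel
formula in Weil's adelic form, which is also the starting point of \cite{BD}.
The surjectivity of $\delta$, and the use of an induced torus to prove it, go
back to Douai; see \cite[\S5]{GA}. Contracting a loop along root subgroups is
the usual proof that loop groups of simply connected groups are connected
\cite[\S1]{BLS}, and a related device appears in \cite{He}. For constant
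groups, the flatness proved in Lemma \ref{L:open} is found in
\cite[Lemma 2.2.2]{BH}. On the arithmetic side, Bitan and K\"ohl \cite{BK}
study $\tau(G)/\tau(\tilde G)$ for quasi-split $G$ by means of buildings.
Bitan \cite{Bi} expresses $\tau(G)$ through an Euler characteristic of $M$ on
an affine curve, for a restricted class of $M$ of order prime to the
characteristic.

\section{Notations and Conventions}

\noindent
$q$, $g$, $d$ are the order of $k$, the genus of $X$ and the dimension of $G$.

\noindent
$F$ is the Frobenius in ${\rm Gal}(\bar k/k)$. A bar denotes base change to
$\bar k$.

\noindent
$C$ stands for either of the curves $X$ and $\bar X$.

\noindent
$\cO_x$, $K_x$, $k(x)$ are the completed local ring at a closed point $x$ of
$C$, its fraction field and its residue field.

\noindent
$\A$ is the ring of adeles of $K$.

\noindent
$\bun{\cH}$ is the stack of torsors under a group scheme $\cH$ on $C$.

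\noindent
$f_*$ is Weil restriction along a finite \'etale map $f$.

\noindent
${\rm H}^i$ is fppf cohomology, and $h^i=|\coh{i}{X,M}|$.

\medskip
Besides the structure theory of \cite{SGA3} and the formalism of torsors in
\cite{Gi}, we rely on the following facts.

\begin{itemize}
\item[(A)] (Lang, see \cite[\S16]{Bo}.) A torsor under a smooth connected
affine group over a finite field is trivial. Isogenous groups of this kind
have the same number of rational points.

\item[(B)] (Harder \cite[Satz A]{H75}.) If $H$ is a simply connected
semisimple group over $K$, then $\coh{1}{K,H}$ is trivial.

\item[(C)] (Steinberg \cite[1.9]{St}, Borel--Springer \cite[8.6]{BS}.) If $H$
is a connected reductive group over $\bar k(X)$, then $\coh{1}{\bar k(X),H}$
is trivial.

\item[(D)] (\cite[III.2.22]{Mi}.) A smooth projective curve over $k$ or
$\bar k$ has trivial Brauer group. Thus
$\coh{2}{C,f_*\gm}=\coh{2}{C',\gm}=0$ for $f:C'\rightarrow C$ finite \'etale.

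\item[(E)] (Formal gluing, \cite{MB}.) Let $\cH$ be a smooth affine group
scheme on $C$ and $S$ a finite set of closed points. Restriction is an
equivalence between $\cH$-torsors on $C$ and the following data: a torsor on
$C\setminus S$, and for each $x\in S$ a torsor over $\cO_x$ and an
isomorphism of the two over $K_x$. The same holds on $C\times{\mathbb A}^1$,
with the rings $\cO_x[t]$ and $K_x[t]$.

\item[(F)] (Deformation theory, see \cite[Proposition 1]{He} and its proof.)
For $\cH$ as in (E), $\bun{\cH}$ is a smooth algebraic stack, locally of
finite type. Its dimension at a torsor $E$ is minus the Euler characteristic
of the adjoint bundle of $E$.
\end{itemize}

For $a\in\prod_{x\in S}\cH(K_x)$ we write $E(a)$ for the torsor obtained by
gluing trivial torsors along $a$.

\begin{lem}\label{L:basic}
Let $\cH$ be a reductive group scheme on $C$.
\begin{itemize}
\item[(i)] Every $\cH$-torsor is trivial over each $\cO_x$.
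\item[(ii)] Every generically trivial torsor has the form $E(a)$. If
$C=\bar X$, every torsor has this form.
\item[(iii)] If $\cH$ is semisimple, then $\deg\Lie(\cH)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The torsor has a $k(x)$-point, by (A) when $k(x)$ is finite. The point
lifts by Hensel's lemma.

(ii) A generic section is defined outside a finite set $S$, so (i) and (E)
apply. On $\bar X$ a generic section exists by (C).

(iii) The group $\cH$ is an \'etale form of a split group $H_0$. The
automorphism group of $H_0$ is an extension of a finite group by the adjoint
group, which has no nontrivial characters. So it acts on $\det\Lie(H_0)$ by a
character of finite order, and $\det\Lie(\cH)$ is a torsion line bundle.
\end{proof}

\section{The Main Results}

Let $\cH$ be a semisimple group scheme of relative dimension $d$ on $X$, with
generic fibre $H$. A nonzero invariant $d$-form $\omega$ on $H$ is a rational
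section of $\det\Lie(\cH)^\vee$. It defines a Haar measure $\omega_x$ on
$H(K_x)$, for which $\cH(\cO_x)$ has volume
$|k(x)|^{-d-\ord_x\omega}|\cH(k(x))|$; see \cite[I.2.5]{Oe}. The
\textit{Tamagawa number} $\tau(H)$ is the volume of $H(K)\backslash H(\A)$
for the bi-invariant Haar measure $q^{(1-g)d}\prod_x\omega_x$.

The divisor of $\omega$ has degree zero by Lemma \ref{L:basic}(iii). So the
compact open subgroup $\kk=\prod_x\cH(\cO_x)$ has volume
\begin{equation}\label{E:vol}
v(\cH)=q^{(1-g)d}\prod_x|k(x)|^{-d}\,|\cH(k(x))|.
\end{equation}

One says that $G$ satisfies the \textit{Hasse principle} if
$\coh{1}{K,G}$ injects into $\prod_x\coh{1}{K_x,G}$. \textit{Weil's
conjecture} for $\tilde G$ is the equality $\tau(\tilde G)=1$. It has since
been proved by Gaitsgory and Lurie \cite{GL}, but we keep it as a hypothesis,
as in \cite{BD}.

\begin{theo}\label{T:main}
Suppose that $G$ splits over an extension $L$ of $K$ with field of constants
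$k$, that $G$ satisfies the Hasse principle, and that $\tau(\tilde G)=1$.
Then the number of connected components of $\bun{\G}$ is $\tau(G)$, and all
of them are geometrically connected.
\end{theo}

This is \cite[Theorem 3.3]{BD}, without the assumption that $k$ contains the
roots of unity of order dividing $|M|$. The characteristic may divide $|M|$.
We also recover the other two results of that paper. The first is Harder's
conjecture for the stack.

\begin{cor}\label{C:split}
If $G$ is split, then $\bun{\G}$ has $\tau(G)=|M|$ connected components, all
geometrically connected.
\end{cor}

The second is deduced in \cite{BD} from Weil's conjecture. As in \cite{He},
no such assumption is needed.

\begin{theo}\label{T:sc}
If $\G$ is simply connected, then $\bun{\G}$ is geometrically connected.
\end{theo}

\section{The Proof}

\subsection{The obstruction class}

Let $1\rightarrow N\rightarrow\cH'\rightarrow\cH\rightarrow1$ be a central
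extension of flat affine group schemes of finite type on $C$. A \textit{lift}
of an $\cH$-torsor $E$ is an $\cH'$-torsor $E'$ with an isomorphism
$E'/N\cong E$. The local lifts of $E$ form a gerbe banded by $N$, whose class
is $\delta(E)\in\coh{2}{C,N}$. We use three formal properties, see
\cite[III.2.6, IV.3.4, IV.4]{Gi}.

\begin{itemize}
\item[(O1)] A lift exists if and only if $\delta(E)=0$. The groupoid of lifts
is then equivalent to the groupoid of $N$-torsors.

\item[(O2)] The map $\delta$ commutes with base change and with morphisms of
extensions. If $\cH'$ is commutative, the image of $\delta$ is the kernel of
$\coh{2}{C,N}\rightarrow\coh{2}{C,\cH'}$.

\item[(O3)] Twisting by $E$ gives a central extension ${}^E\cH'$ of
${}^E\cH=\underline{\Aut}(E)$ by the same group $N$. The functor
$\underline{\rm Isom}(E,-)$ is an isomorphism
$\bun{\cH}\cong\bun{{}^E\cH}$. It sends $E$ to the trivial torsor and
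subtracts $\delta(E)$ from obstruction classes.
\end{itemize}

From now on $\delta$ refers to the extension (\ref{E:cover}). The next two
statements are proved in sections 5 and 6, which do not use the rest of this
section.

\begin{pro}\label{P:M}
\leavevmode
\begin{itemize}
\item[(i)] The groups $\coh{i}{\bar X,M}$ are finite for $i\le2$.
\item[(ii)] If $G$ splits over an extension of $K$ with field of constants
$k$, then $F$ acts trivially on $\coh{2}{\bar X,M}$.
\item[(iii)] The numbers $h^0,h^1,h^2$ are finite, and
$h^0h^2/h^1=|\coh{2}{\bar X,M}^F|$.
\item[(iv)] The map $\delta:\coh{1}{C,\G}\rightarrow\coh{2}{C,M}$ is onto for
both $C=X$ and $C=\bar X$.
\end{itemize}
\end{pro}

\begin{pro}\label{P:pi0}
The map $\delta$ induces a Galois equivariant bijection
\[
\pi_0(\bun{\G}\otimes_k\bar k)\rightarrow\coh{2}{\bar X,M}.
\]
\end{pro}

\subsection{The Siegel formula}

The \textit{mass} of a set of isomorphism classes of torsors on $X$ is the
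sum of $1/|\Aut E|$ over its members. The terms are positive, so such sums
may be rearranged freely.

\begin{lem}\label{L:siegel}
Let $\cH$ be as in section 3. The generically trivial $\cH$-torsors have
finite automorphism groups, and their mass is $\tau(H)/v(\cH)$.
\end{lem}

\begin{proof}
An adele $a\in H(\A)$ defines a torsor $E(a)$, by gluing at the points where
$a$ is not integral. By Lemma \ref{L:basic}(ii) this yields exactly the
generically trivial torsors. An isomorphism $E(a)\rightarrow E(b)$ is an
element $\gamma\in H(K)$ with $\gamma a\kk=b\kk$. So the isomorphism classes
are the double cosets $H(K)a\kk$, and $\Aut E(a)=H(K)\cap a\kk a^{-1}$. This
group is discrete and compact, hence finite. The image of $a\kk$ in
$H(K)\backslash H(\A)$ has volume $v(\cH)/|\Aut E(a)|$. Now sum over the
double cosets.
\end{proof}

\subsection{The mass of a fibre}

\begin{pro}\label{P:fibre}
Let $E$ be a generically trivial $\G$-torsor on $X$. The fibre of $\delta$
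through $E$ has mass
\[
\frac{h^0}{h^1}\cdot\frac{\tau(\tilde G)}{v(\G)}.
\]
\end{pro}

\begin{proof}
The torsor $E$ is trivial over $K$ and over each $k(x)$. So twisting by $E$
changes neither $\tilde G$ nor, by (\ref{E:vol}), the number $v(\G)$. By (O3)
we may assume that $E$ is trivial. The fibre is then the image of
$\coh{1}{X,\tG}$. By (B) all $\tG$-torsors are generically trivial, and hence
so are all torsors in the fibre. In particular the automorphism groups below
are finite.

Let $P$ lie in the fibre. By (O1) its lifts $(\tilde P,\iota)$ fall into
$h^1$ isomorphism classes. The group $\Aut P$ permutes these classes by
changing $\iota$. The orbits are the isomorphism classes of $\tG$-torsors
$\tilde P$ with $\tilde P/M\cong P$. The stabilizer of $(\tilde P,\iota)$ is
the image of $\Aut\tilde P\rightarrow\Aut P$, a homomorphism with kernel
$M(X)$. Therefore
\[
h^1=\sum_{\tilde P/M\cong P}\frac{h^0\,|\Aut P|}{|\Aut\tilde P|}.
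\]
Divide by $h^1|\Aut P|$ and sum over $P$. With Lemma \ref{L:siegel} for $\tG$
this gives
\[
\mass\delta^{-1}(0)=\frac{h^0}{h^1}\mass\coh{1}{X,\tG}
 =\frac{h^0}{h^1}\cdot\frac{\tau(\tilde G)}{v(\tG)}.
\]
Finally $v(\tG)=v(\G)$, by (\ref{E:vol}) and (A).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:main}]
A $\G$-torsor on $X$ is trivial over every $K_x$ by Lemma \ref{L:basic}(i),
so it is generically trivial. This is our only use of the Hasse principle.

By Lemma \ref{L:siegel}, the set $\coh{1}{X,\G}$ therefore has mass
$\tau(G)/v(\G)$. By Proposition \ref{P:M}(iv) it is the union of $h^2$
nonempty fibres of $\delta$, and Proposition \ref{P:fibre} applies to each.
Using Proposition \ref{P:M}(iii) we obtain
\[
\tau(G)=\tau(\tilde G)\,\frac{h^0h^2}{h^1}
       =\tau(\tilde G)\,|\coh{2}{\bar X,M}^F|.
\]
Here $\tau(\tilde G)=1$, and $F$ acts trivially by Proposition \ref{P:M}(ii).
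So by Proposition \ref{P:pi0} the stack $\bun{\G}\otimes_k\bar k$ has
$\tau(G)$ components, each stable under ${\rm Gal}(\bar k/k)$. They descend
to $\tau(G)$ geometrically connected components of $\bun{\G}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:split}]
The Cartier dual of $M$ is finite \'etale and generically constant, so
$M\cong\prod_j\mu_{n_j}$. The Kummer sequence and (D) give
\[
\coh{2}{C,M}=\prod_j\Pic(C)/n_j.
\]
For $C=\bar X$ this group has order $|M|$. For $C=X$ its elements vanish over
$K$. So every $\G$-torsor on $X$ lifts to $\tilde G$ over $K$, and is
generically trivial by (B). Also $\tau(\tilde G)=1$ for split groups, by
\cite{H74}. The preceding proof now applies with $L=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sc}]
This is Proposition \ref{P:pi0} for trivial $M$.
\end{proof}

\section{The Cohomology of the Fundamental Group}

We prove Proposition \ref{P:M}. Write $A^i=\coh{i}{\bar X,M}$ and $n=|M|$.
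Each $A^i$ is killed by $n$. The Cartier dual $\hat M$ is a finite module for
the \'etale fundamental group of $X$. Let $\Gamma$ be the quotient that acts
faithfully, and $f:Y\rightarrow X$ the corresponding connected Galois cover.
Then $f^*M\cong\prod_j\mu_{n_j}$.

\subsection{Finiteness and the action of Frobenius}

\begin{proof}[Proof of (i) and (ii)]
The group $M(\bar Y)$ is finite, and so is
$\coh{1}{\bar Y,M}=\prod_j\Pic(\bar Y)[n_j]$. Hence $A^0\subseteq M(\bar Y)$
is finite, and $A^1$ is finite by the exact sequence
\[
0\rightarrow\coh{1}{\Gamma,M(\bar Y)}\rightarrow A^1
 \rightarrow\coh{1}{\bar Y,M}.
\]

Write $\hat M$ as a quotient of $\Z[\Gamma]^r$. Dually we get an exact
sequence
\[
1\rightarrow M\rightarrow f_*\gm^r\rightarrow T\rightarrow1
\]
on $X$, where $T$ is a torus with $f^*T\cong\gm^s$. The norm
$f_*f^*T\rightarrow T$ and the connecting map give Galois equivariant
homomorphisms
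\[
\Pic(\bar Y)^s=\coh{1}{\bar X,f_*f^*T}\rightarrow\coh{1}{\bar X,T}
 \rightarrow A^2.
\]
The second is onto by (D). So is the first. Indeed, a $T$-torsor on $\bar X$
has the form $E(a)$ by Lemma \ref{L:basic}(ii). For $x\in\bar X$ the cover $f$
splits over $K_x$, so on $K_x$-points the norm is the product map
$T(K_x)^{|\Gamma|}\rightarrow T(K_x)$. Thus each $a_x$ lifts, and hence so
does $E(a)$.

It follows that $A^2$ is a quotient of the Galois module
$(\Pic(\bar Y)/n)^s$. The $\bar k$-points of a Jacobian form a divisible
group, so the degree identifies $\Pic(\bar Y)/n$ with
$(\Z/n)^{\pi_0(\bar Y)}$. Therefore $A^2$ is finite, and $F$ acts trivially
on it if $\bar Y$ is connected.

Suppose that $G$ splits over $L$. Then $M_L$ lies in a split maximal torus of
$\tilde G_L$, so $\hat M_L$ is constant and $k(Y)$ embeds in $L$ over $K$. If
the field of constants of $L$ is $k$, the same is true of $k(Y)$, and
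$\bar Y$ is connected.
\end{proof}

\subsection{The Euler characteristic}

\begin{proof}[Proof of (iii)]
The field $k$ has cohomological dimension one, and the $A^i$ are torsion. So
for $i\le2$ the Hochschild--Serre spectral sequence of $\bar X\rightarrow X$
\cite[III.2.20, III.2.21]{Mi} gives exact sequences
\[
0\rightarrow A^{i-1}/(F-1)A^{i-1}\rightarrow\coh{i}{X,M}
 \rightarrow(A^i)^F\rightarrow0,
\]
where $A^{-1}=0$. On a finite group, the kernel and cokernel of $F-1$ have
the same order. With $a_i=|(A^i)^F|$ we find
\[
h^0=a_0,\qquad h^1=a_0a_1,\qquad h^2=a_1a_2,
\]
and so $h^0h^2/h^1=a_2$.
\end{proof}

\subsection{Every class is an obstruction}

\begin{proof}[Proof of (iv)]
Let $Z$ be the centre of $\tG$. Assume first that $M=Z$, so that $\G$ is
adjoint. Some twist ${}^E\G$ is then quasi-split \cite[XXIV, 3.12]{SGA3}, and
by (O3) we may replace $\G$ by it. Let $\tilde T$ be a maximal torus of a
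Borel subgroup of $\tG$. The fundamental weights form a basis of its
character lattice which is permuted by monodromy. So $\tilde T$ is the Weil
restriction of $\gm$ from a finite \'etale cover \cite[XXIV, 3.13]{SGA3}, and
$\coh{2}{C,\tilde T}=0$ by (D). By (O2), every class in $\coh{2}{C,Z}$ is the
obstruction of a $\tilde T/Z$-torsor, and hence of the induced $\G$-torsor.

In general, let $\xi\in\coh{2}{C,M}$. Choose a $\tG/Z$-torsor $Q$ whose
obstruction is the image of $\xi$ in $\coh{2}{C,Z}$. By (O2), the obstruction
to lifting $Q$ to $\G$ is the image of $\xi$ in $\coh{2}{C,Z/M}$, which is
zero. Let $E$ be a lift of $Q$ to $\G$. Then $\xi-\delta(E)$ vanishes in
$\coh{2}{C,Z}$, so it is the obstruction to lifting some $Z/M$-torsor to $Z$.
Since $Z\subseteq{}^E\tG$, it is also the obstruction of the induced
${}^E\G$-torsor. By (O3) this corresponds to a $\G$-torsor with obstruction
$\xi$.
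\end{proof}

\section{The Components of $\bun{\G}$}

We prove Proposition \ref{P:pi0}. In this section all stacks are over
$\bar k$. They are locally of finite type, so each nonempty one has a
$\bar k$-point.

Fix a $\G$-torsor $E$ on $\bar X$, and put $\cH={}^E\G$ and $\tH={}^E\tG$.
Thus $\tH$ is simply connected and $\cH=\tH/M$.

\begin{lem}\label{L:conn}
The stack $\bun{\tH}$ is connected.
\end{lem}

\begin{proof}
By Lemma \ref{L:basic}(ii), an $\tH$-torsor on $\bar X$ has the form $E(a)$
with $a\in\prod_{x\in S}\tH(K_x)$. The ring $\cO_x$ is strictly henselian, so
$\tH$ is split over it \cite[XXII, 2.3]{SGA3}. The points of a split simply
connected group over a field are generated by the root subgroups $u_\alpha$.
(The simple coroots are a basis of the cocharacter lattice, so the Bruhat
decomposition reduces this to ${\rm SL}_2$.) Write
\[
a_x=u_{\alpha_1}(c_1)\cdots u_{\alpha_m}(c_m),\qquad c_i\in K_x,
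\]
and set
\[
a_x(t)=u_{\alpha_1}(tc_1)\cdots u_{\alpha_m}(tc_m)\in\tH(K_x[t]).
\]
By (E) these elements define a torsor on $\bar X\times{\mathbb A}^1$. This is
a morphism ${\mathbb A}^1\rightarrow\bun{\tH}$ sending $0$ to the trivial
torsor and $1$ to $E(a)$.
\end{proof}

\begin{lem}\label{L:open}
The morphism $p:\bun{\tH}\rightarrow\bun{\cH}$ is flat, and hence open.
\end{lem}

\begin{proof}
The adjoint bundle of a torsor under $\tH$ or $\cH$ is the Lie algebra of a
semisimple group scheme, so it has degree zero. By (F) and Riemann--Roch,
both stacks are smooth of pure dimension $(g-1)d$. By (O1) and Proposition
\ref{P:M}(i), the fibre of $p$ over a $\bar k$-point has only finitely many
isomorphism classes of $\bar k$-points. So it has dimension at most zero.

Flatness can be checked on charts. Let $V\rightarrow\bun{\cH}$ and
$W\rightarrow V\times_{\bun{\cH}}\bun{\tH}$ be smooth morphisms from
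connected affine schemes, the second of relative dimension $b$. Then $V$ and
$W$ are smooth varieties with $\dim W-\dim V=b$. The nonempty closed fibres
of $W\rightarrow V$ have dimension at most $b$, hence pure dimension $b$. A
morphism of smooth varieties with this property is flat
\cite[Theorem 23.1]{Ma}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pi0}]
By the two lemmas, the image of $p$ is a connected open substack of
$\bun{\cH}\cong\bun{\G}\otimes_k\bar k$. By (O1) and (O3), its
$\bar k$-points are exactly the $\G$-torsors with obstruction $\delta(E)$.
Using Proposition \ref{P:M}(iv), choose one $E$ for each class in
$\coh{2}{\bar X,M}$. Every $\bar k$-point lies in exactly one of the
resulting connected open substacks. So these are disjoint and cover the
stack, and they are its connected components. The bijection is Galois
equivariant because $\delta$ commutes with base change.
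\end{proof}

\end{document}
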